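\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[noabbrev,capitalise,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\SSS}{\mathfrak{S}}
\newcommand{\occ}{\mathfrak{O}}
\newcommand{\ww}{\mathsf{w}}
\newcommand{\sub}{\mathsf{sub}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\dfn}[1]{\emph{#1}}

\begin{document}

\title{Random Subwords and Independent Pipes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take an alternating word in the adjacent transpositions of $\mathfrak S_n$, retain each letter independently with probability $p$, and multiply the retained letters. Defant found an asymptotic formula for the expected number of inversions of the product. We give a short, self-contained proof of his formula under weaker hypotheses. The probability that two pipes form an inversion is exactly what it would be if the pipes were independent and ties were broken by a fair coin. It therefore suffices to follow a single pipe, whose position is a martingale away from the walls, up to a bounded correction.
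\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Random Subwords}
Write $[n]=\{1,\ldots,n\}$, and let $s_1,\ldots,s_{n-1}$ be the adjacent transpositions of the symmetric group $\SSS_n$, where $s_i=(i\;\,i+1)$. A \dfn{word} is a finite sequence $\ww$ of these letters, and $\occ_i(\ww)$ counts its copies of $s_i$. The word is \dfn{alternating} if, for each $i\in[n-2]$, erasing everything except $s_i$ and $s_{i+1}$ leaves no two equal letters side by side. For $v\in\SSS_n$, let $\inv(v)$ be the number of pairs $i<j$ with $v^{-1}(i)>v^{-1}(j)$.

We fix $p\in(0,1)$ and put
\[\sigma=\sqrt{\frac{p}{1-p}}.\]
The random subword $\sub_p(\ww)$ retains each letter of $\ww$ with probability $p$, independently of the others. Our purpose is to give a simple proof of the following result.

\begin{theorem}\label{thm:main}
Let $(\ww^{(n)})_{n\geq2}$ be a sequence of alternating words, with $\ww^{(n)}$ written in the letters $s_1,\ldots,s_{n-1}$, such that
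\[\max_{i\in[n-1]}\occ_i(\ww^{(n)})=o(n^2)\quad\text{and}\quad\frac1n\sum_{i=1}^{n-1}\sqrt{\occ_i(\ww^{(n)})}\to\infty.\]
Then the product $v^{(n)}\in\SSS_n$ of the letters of $\sub_p(\ww^{(n)})$ satisfies
\[\EE(\inv(v^{(n)}))=\left(\sqrt{2/\pi}+o(1)\right)\sqrt{\frac{p}{1-p}}\,\sum_{i=1}^{n-1}\sqrt{\occ_i(\ww^{(n)})}.\]
\end{theorem}

The formula is due to Defant \cite[Theorem~1.1]{Defant}. He assumes, for a fixed small $\varepsilon>0$, that $\max_i\occ_i(\ww^{(n)})=o(n^2/(\log n)^{1+\varepsilon})$ and that only $o(n^{1-\varepsilon})$ indices $i$ satisfy $\occ_i(\ww^{(n)})\leq n^{2\varepsilon}$. His first assumption implies our first, and his second gives $\sum_i\sqrt{\occ_i(\ww^{(n)})}\geq(1-o(1))n^{1+\varepsilon}$. Thus, \cref{thm:main} contains his theorem.

\begin{example}\label{exam:staircase}
The staircase word $(s_{n-1})(s_{n-2}s_{n-1})\cdots(s_1s_2\cdots s_{n-1})$ has $i$ copies of $s_i$, so the expected number of inversions is asymptotic to $\frac{2\sqrt2}{3\sqrt\pi}\sigma n^{3/2}$. This is how Defant identified the constant in a conjecture of Morales, Panova, Petrov, and Yeliussizov \cite{MPPY}.
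\end{example}

\begin{remark}
Neither hypothesis of \cref{thm:main} can be omitted. As noted in \cite{Defant}, the formula exceeds $\binom n2$ when every letter occurs $\Lambda n^2$ times for a large constant $\Lambda$. At the other extreme, $s_1s_2\cdots s_{n-1}$ yields $p(n-1)$ inversions on average, and $p<\sqrt{2/\pi}\,\sigma$.
\end{remark}

\subsection{Random Pipe Dreams and Related Work}
A random subword of an alternating word can be drawn as a random pipe dream, in which retained letters are crossings and deleted letters are bumps. We keep the term \emph{pipe}, although we will not need the pictures. For the staircase word, the authors of \cite{MPPY} used random walks to estimate the displacements of the pipes, and they determined the expected number of inversions up to a factor of $2$. To get the constant, Defant \cite{Defant} follows two pipes until they first touch. His proof uses exponential concentration bounds, a Berry--Esseen theorem for a four-state Markov chain, and a reduction from general shapes to special ``serrated'' ones.

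There is an older parallel problem in which the letters are drawn independently and uniformly at random. It was studied through a discrete heat flow by Eriksson, Eriksson, and Sj\"ostrand \cite{EES}, and Bousquet-M\'elou \cite{BM} found an exact formula. Berestycki and Durrett \cite{BD} proved the continuous-time counterpart of \cref{thm:main} for that model. They show that two particles are \emph{asymptotically} independent and then sum over pairs by dominated convergence. Our final summation has the same outline as theirs.

\subsection{Proof Strategy and Outline}
In \cref{sec:one}, we show that the displacement of pipe $i$ is approximately normal with variance $2\sigma^2\occ_i(\ww)$. The tools are standard ones for a persistent random walk: we add a bounded correction to obtain a martingale, and we run the usual proof of the martingale central limit theorem. Since we work with stopping times, the shape of the pipe dream enters only through one deterministic inequality.

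In \cref{sec:two}, we show that antisymmetric functions cannot distinguish two pipes in the same subword from two pipes in independent subwords. This exact identity replaces all of the two-pipe analysis in \cite{Defant}. It is in the spirit of the Karlin--McGregor formula \cite{KM}, and it is a discrete-time form of the fact, due to Bacher \cite{Bacher} (see also \cite{AK}), that the eigenvalues of the interchange process on exterior powers are sums of one-particle eigenvalues.

\cref{sec:count} adds up the inversion probabilities, and \cref{sec:future} mentions some remaining questions. The proof uses no result from the papers cited above.

\subsection{Notation and Conventions}
Start with \dfn{pipe} $i$ in position $i$ for each $i\in[n]$, and read $\ww$ from left to right. A retained copy of $s_k$ exchanges the pipes in positions $k$ and $k+1$, and a deleted letter does nothing. Let $X_i$ be the final position of pipe $i$. If $v$ is the product of the letters of $\sub_p(\ww)$, then $X_i=v^{-1}(i)$, so
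\[\EE(\inv(v))=\sum_{i<j}\PP(X_i>X_j).\]
We abbreviate $m_i=\occ_i(\ww)$ for $i\in[n-1]$, and we set $m_0=m_1$ and $m_n=m_{n-1}$. For an alternating word,
\begin{equation}\label{eq:Lipschitz}
|m_j-m_k|\leq|j-k|\qquad(0\leq j,k\leq n).
\end{equation}
Implied constants depend only on $p$ unless we say otherwise.

\section{The Displacement of One Pipe}\label{sec:one}

Let $\ww$ be alternating. To treat all positions alike, insert a new letter $s_0$ after each $s_1$ and a new letter $s_n$ after each $s_{n-1}$. These \dfn{wall letters} are always deleted, so they do not affect the pipes. Say that the copies of $s_{j-1}$ and $s_j$ \dfn{touch} position $j$. For every $j\in[n]$, the letters touching $j$ now alternate between $s_{j-1}$ and $s_j$.

Fix $i\in[n]$. Pipe $i$ \dfn{meets} a letter if it occupies a position touched by that letter when the letter is read. Let $\tau$ be the total number of letters that it meets.

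\begin{lemma}\label{lem:clock}
We always have $|\tau-2m_i|\leq3|X_i-i|+1$.
\end{lemma}

\begin{proof}
Let $a_0=0$. For $j\in[n]$, let $a_j=a_{j-1}+1$ if the first letter touching $j$ is $s_{j-1}$, and let $a_j=a_{j-1}-1$ otherwise. Give the $r$-th copy of $s_k$ the label $a_k+2r$. (In a pipe dream, these labels number the antidiagonals.) By alternation, the letters touching $j$ carry, in order, the consecutive labels
\[c_j+2,\ c_j+3,\ \ldots,\ c_j+1+m_{j-1}+m_j,\qquad\text{where }c_j=\min\{a_{j-1},a_j\}.\]
Two letters that the pipe meets in succession are consecutive among those touching the position it holds between them. Hence, the labels it meets increase by $1$ at a time. It begins with the first letter touching $i$ and ends with the last letter touching $j=X_i$, so
\[\tau=c_j-c_i+m_{j-1}+m_j;\]
this also holds if $\tau=0$. Now use $|c_j-c_i|\leq|j-i|$ and \eqref{eq:Lipschitz}.
\end{proof}

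For $0\leq t\leq\tau$, let $x_t$ be the position of the pipe after it has met $t$ letters. Define its direction $\delta_t$ to be $1$ if the next letter it meets is $s_{x_t}$ and $-1$ if that letter is $s_{x_t-1}$. Alternation gives
\[(x_{t+1},\delta_{t+1})=\begin{cases}(x_t+\delta_t,\,\delta_t)&\text{if this letter is retained};\\(x_t,\,-\delta_t)&\text{if it is deleted}.\end{cases}\]
We use the same rule to define $\delta_\tau$, taking $\delta_0=1$ if $\tau=0$. Put
\[y_t=x_t-i+\tfrac12\sigma^2\delta_t.\]

Let $\FF_t$ record which of the first $\min\{t,\tau\}$ letters met were retained. Then $\tau$ is a bounded stopping time. When $t<\tau$, the next letter to be met is determined by $\FF_t$ and has not yet been examined. If it is not a wall letter, then, given $\FF_t$, the increment $y_{t+1}-y_t$ equals $\delta_t$ with probability $p$ and $-\sigma^2\delta_t$ with probability $1-p$. In this case,
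\begin{equation}\label{eq:moments}
\EE(y_{t+1}-y_t\mid\FF_t)=0\quad\text{and}\quad\EE((y_{t+1}-y_t)^2\mid\FF_t)=\sigma^2.
\end{equation}
If it is a wall letter, then $(x_t,\delta_t)$ is $(1,-1)$ or $(n,1)$, so
\begin{equation}\label{eq:wall}
y_{t+1}^2-y_t^2=-2\sigma^2\delta_t(x_t-i)\leq0.
\end{equation}

\begin{lemma}\label{lem:variance}
For every stopping time $\rho\leq\tau$, we have $\EE((x_\rho-i)^2)=O(m_i+1)$. In particular, $\EE((X_i-i)^2)=O(m_i+1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:moments} and \eqref{eq:wall}, we have $\EE(y_{t+1}^2-y_t^2\mid\FF_t)\leq\sigma^2$ whenever $t<\tau$. Summing over $t<\rho$ gives $\EE(y_\rho^2)\leq y_0^2+\sigma^2\EE(\tau)$. Let $u=\EE((X_i-i)^2)^{1/2}$. \cref{lem:clock} gives $\EE(\tau)\leq2m_i+1+3u$, so
\[\EE((x_\rho-i)^2)=O(m_i+1+u).\]
For $\rho=\tau$, this reads $u^2=O(m_i+1+u)$, which forces $u=O(\sqrt{m_i+1})$. Substituting this bound into the display proves the lemma.
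\end{proof}

\begin{lemma}\label{lem:CLT}
Let $n$, $\ww$, and $i$ vary along a sequence for which
\begin{equation}\label{eq:bulk}
m_i\to\infty\quad\text{and}\quad\frac{\min\{i-1,n-i\}}{\sqrt{m_i}}\to\infty.
\end{equation}
Then $(X_i-i)/\sqrt{m_i}$ converges in distribution to a centered normal variable of variance $2\sigma^2$.
\end{lemma}

\begin{proof}
Write $m=m_i$. By \cref{lem:clock,lem:variance}, we have $\EE|\tau-2m|=O(\sqrt m)$, so $\tau/m\to2$ in probability. Let $\rho$ be the first $t$ such that $t=\tau$, $t=3m$, or $x_t\in\{1,n\}$. \cref{lem:variance}, Markov's inequality, and \eqref{eq:bulk} show that $\PP(x_\rho\in\{1,n\})\to0$. Hence, $\PP(\rho=\tau)\to1$, and it suffices to find the limiting distribution of $y_\rho/\sqrt m$.

Fix $\theta\in\mathbb R$, allow implied constants to depend on $\theta$, and let
\[W_t=\exp\left(\frac{\sqrt{-1}\,\theta y_t}{\sqrt m}+\frac{\theta^2\sigma^2t}{2m}\right).\]
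When $t<\rho$, we have $|W_t|=O(1)$, and the next letter met is not a wall letter. The increments of $y_t$ are bounded, so \eqref{eq:moments} and Taylor's theorem give
\[\EE(W_{t+1}\mid\FF_t)=W_t\left(1-\frac{\theta^2\sigma^2}{2m}+O(m^{-3/2})\right)e^{\theta^2\sigma^2/(2m)}=W_t+O(m^{-3/2}).\]
Summing over the at most $3m$ times $t<\rho$, we get $\EE(W_\rho)=W_0+O(m^{-1/2})\to1$. Since $\rho/m$ is bounded and tends to $2$ in probability, it follows that
\[\EE\left(e^{\sqrt{-1}\,\theta y_\rho/\sqrt m}\right)\to e^{-\theta^2\sigma^2}.\]
L\'evy's continuity theorem completes the proof.
\end{proof}

\section{Decoupling Two Pipes}\label{sec:two}

In this section, $\ww$ can be any word. Let $X_1',\ldots,X_n'$ be the final positions of the pipes for a second, independent copy of $\sub_p(\ww)$.

\begin{lemma}\label{lem:decouple}
If $f\colon[n]^2\to\mathbb R$ satisfies $f(a,b)=-f(b,a)$ for all $a,b$, then $\EE(f(X_i,X_j))=\EE(f(X_i,X_j'))$ for all $i,j\in[n]$. In particular, for $i\neq j$,
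\begin{equation}\label{eq:decouple}
\PP(X_i>X_j)=\PP(X_i>X_j')+\tfrac12\PP(X_i=X_j').
\end{equation}
\end{lemma}

\begin{proof}
We induct on the length of $\ww$; the empty word is trivial. Let $s$ be the last letter of $\ww$. Let $g$ and $g'$ be independent, each equal to $s$ with probability $p$ and to the identity otherwise. For $a,b\in[n]$,
\[\EE(f(ga,gb))-\EE(f(ga,g'b))=p(1-p)\bigl[f(a,b)+f(sa,sb)-f(sa,b)-f(a,sb)\bigr].\]
The bracket vanishes if $s$ fixes $a$ or $b$. Otherwise $b\in\{a,sa\}$, and the bracket is
\[\pm\bigl[f(a,a)+f(sa,sa)-f(sa,a)-f(a,sa)\bigr],\]
which vanishes by antisymmetry. So the two expectations have a common value $h(a,b)$, and the first of them shows that $h$ is antisymmetric. If $Y_k$ and $Y_k'$ denote the positions of pipe $k$ in the two copies just before the last letter is read, then the induction hypothesis gives
\[\EE(f(X_i,X_j))=\EE(h(Y_i,Y_j))=\EE(h(Y_i,Y_j'))=\EE(f(X_i,X_j')).\]
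To obtain \eqref{eq:decouple}, take $f(a,b)=\sgn(a-b)$.
\end{proof}

\section{Counting Inversions}\label{sec:count}

Assume again that $\ww$ is alternating. Put $r_i=\sqrt{m_i+1}$ for $i\in[n]$, and let $q_{ij}=q_{ji}=\PP(X_i>X_j)$ for $i<j$. We share each inversion between its two pipes by writing
\begin{equation}\label{eq:share}
\EE(\inv(v))=\sum_{i=1}^nA_i,\qquad\text{where}\quad A_i=\sum_{j\neq i}\frac{r_i^2}{r_i^2+r_j^2}\,q_{ij}.
\end{equation}
These weights are chosen so that a second moment bound is enough to control distant pairs.

\begin{lemma}\label{lem:share}
We always have $A_i=O(r_i)$. Along any sequence satisfying \eqref{eq:bulk}, we have $A_i/r_i\to\sqrt{2/\pi}\,\sigma$.
\end{lemma}

\begin{proof}
If pipes $i$ and $j$ form an inversion, then $|X_i-i|+|X_j-j|\geq|j-i|$. By \cref{lem:variance} and Markov's inequality, there is a constant $C=C(p)$ such that
\[q_{ij}\leq C\,\frac{r_i^2+r_j^2}{(j-i)^2}.\]
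For real $z\neq0$, let $j=i+\sgn(z)\lceil|z|r_i\rceil$, and let $F(z)$ be the term of $A_i$ indexed by $j$ (or $0$ if $j\notin[n]$). Then
\[\frac{A_i}{r_i}=\int_{-\infty}^\infty F(z)\,dz\quad\text{and}\quad0\leq F(z)\leq\min\{1,C/z^2\}.\]
This proves the first claim.

Now assume \eqref{eq:bulk}, and fix $z\neq0$. We have $(j-i)/r_i\to z$, so $j\in[n]$ eventually, and \eqref{eq:Lipschitz} gives $m_j/m_i\to1$. Thus, $j$ satisfies \eqref{eq:bulk} as well. By \cref{lem:CLT} and independence, $(X_i-X_j')/r_i$ converges in distribution to $2\sigma Z-z$, where $Z$ is standard normal. Then \eqref{eq:decouple} gives $\PP(X_i>X_j)\to\PP(2\sigma Z>z)$. For either sign of $z$, it follows that $q_{ij}\to\PP(2\sigma Z>|z|)$, and the weight $r_i^2/(r_i^2+r_j^2)$ tends to $\frac12$. By dominated convergence,
\[\frac{A_i}{r_i}\to\int_{-\infty}^\infty\tfrac12\PP(2\sigma Z>|z|)\,dz=2\sigma\,\EE(\max\{Z,0\})=\sqrt{2/\pi}\,\sigma.\qedhere\]
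\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
Take $\ww=\ww^{(n)}$, and let $L=\sum_{i=1}^nr_i$ and $R=\max_ir_i$. The hypotheses give $R=o(n)$, $n=o(L)$, and $L=(1+o(1))\sum_{i=1}^{n-1}\sqrt{m_i}$. In particular, $R\geq L/n\to\infty$. By \eqref{eq:Lipschitz}, at least $\min\{n,R^2/2\}$ indices $j$ satisfy $r_j^2\geq R^2/2$. Therefore,
\[\frac{R^2}{L}\leq\sqrt2\,\max\left\{\frac Rn,\frac2R\right\}\to0,\qquad\text{so}\qquad K:=\sqrt{\frac{L}{n+R^2}}\to\infty.\]

Call $i\in[n]$ \dfn{good} if $r_i\geq K$ and $KR<i<n+1-KR$. The sum of $r_i$ over all other indices is at most
\[Kn+2KR^2\leq 2L/K=o(L).\]
By the first part of \cref{lem:share}, these indices contribute $o(L)$ to \eqref{eq:share}. Every sequence of good indices satisfies \eqref{eq:bulk}. Applying the second part of \cref{lem:share} to a good index that maximizes $|A_i/r_i-\sqrt{2/\pi}\,\sigma|$, we see that $A_i=(\sqrt{2/\pi}\,\sigma+o(1))r_i$ uniformly over good $i$. Hence, \eqref{eq:share} gives
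\[\EE(\inv(v^{(n)}))=\left(\sqrt{2/\pi}\,\sigma+o(1)\right)L.\qedhere\]
\end{proof}

\section{Future Directions}\label{sec:future}

\subsection{Other Words}
Defant \cite[Section~6]{Defant} asks about reduced words that are not alternating and about alternating words in which letters occur on the order of $n^2$ times. \cref{lem:decouple} holds for every word, so in both problems the expected number of inversions is determined by the distributions of the individual positions $X_i$. What remains is to understand a single pipe.

\subsection{Variance}
Like Defant's theorem, \cref{thm:main} concerns only the expectation. The conjecture in \cite{MPPY} is phrased as convergence in probability, and we have not proved that stronger statement. The second moment of $\inv(v)$ involves products $\sgn(X_i-X_j)\,\sgn(X_k-X_\ell)$, which are not antisymmetric in all four positions. Is there a useful substitute for \cref{lem:decouple} for these products?

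\begin{thebibliography}{9}

\bibitem{AK}
G. Alon and G. Kozma. The probability of long cycles in interchange processes. \emph{Duke Math. J.}, {\bf 162} (2013), 1567--1585.

\bibitem{Bacher}
R. Bacher. Valeur propre minimale du laplacien de Coxeter pour le groupe sym\'etrique. \emph{J. Algebra}, {\bf 167} (1994), 460--472.

\bibitem{BD}
N. Berestycki and R. Durrett. Limiting behavior of the distance of a random walk. arXiv:math/0604188.

\bibitem{BM}
M. Bousquet-M\'elou. The expected number of inversions after $n$ adjacent transpositions. \emph{Discrete Math. Theor. Comput. Sci.}, {\bf 12} (2010), 65--88.

\bibitem{Defant}
C. Defant. Random subwords and pipe dreams. arXiv:2408.05182.

\bibitem{EES}
H. Eriksson, K. Eriksson, and J. Sj\"ostrand. Expected number of inversions after a sequence of random adjacent transpositions. In \emph{Formal Power Series and Algebraic Combinatorics (Moscow, 2000)}, 677--685. Springer, 2000.

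\bibitem{KM}
S. Karlin and J. McGregor. Coincidence probabilities. \emph{Pacific J. Math.}, {\bf 9} (1959), 1141--1164.

\bibitem{MPPY}
A. H. Morales, G. Panova, L. Petrov, and D. Yeliussizov. Grothendieck shenanigans: permutons from pipe dreams via integrable probability. arXiv:2407.21653.

\end{thebibliography}

\end{document}
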